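\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Global existence and uniqueness for the three-dimensional dynamics of curved dislocation densities}
\author{Claude}
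\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We consider densities of curved dislocations gliding on any number of slip systems of a three-dimensional anisotropic crystal. The model is a system of level-set equations, each acting only along its own slip planes, coupled through the unregularized equations of elasticity. We prove global existence and uniqueness of a viscosity solution with bounded densities, for data of any size, as soon as the velocity law contains either a back stress or a Taylor friction. Suppose that the slips are periodic and that the coefficient of the back stress behaves like $\theta^{-s}$ at large density $\theta$. Then the densities are bounded uniformly in time for all $s$ up to and including the scale-invariant value $s=2$. This threshold is sharp: for every $s>2$, a H\"older continuous load destroys the bound in finite time. We also prove global existence and uniqueness in impenetrable convex grains, for a law that combines back stress, latent hardening and storage of dislocations.}

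\medskip
\centerline{\small\bf R\'esum\'e}
\noindent{\small Nous consid\'erons des densit\'es de dislocations courbes dans un cristal anisotrope tridimensionnel, avec un nombre quelconque de syst\`emes de glissement. D\`es que la loi de vitesse contient une contrainte de retour ou un frottement de Taylor, il existe une unique solution de viscosit\'e globale \`a densit\'es born\'ees. Nous d\'eterminons l'exposant critique de la contrainte de retour, et nous traitons aussi des grains convexes avec \'ecrouissage latent.}

\medskip
\noindent{\small{\bf AMS Classification:} 35Q74, 35D40, 35K65, 35B44, 74C10, 74H20, 74H25.}\\
{\small{\bf Key words:} dynamics of dislocation densities, viscosity solutions, nonlocal systems, modulus of continuity, back stress, Taylor hardening.}

\section{Introduction}\label{sec1}

\subsection{Physical motivation}

Metals deform plastically because dislocations, which are line defects of the lattice, glide in their slip planes. There are too many of these lines to follow one at a time, so one looks for closed equations for their densities. In the mean field model of Groma and Balogh \cite{GB}, straight parallel dislocations are driven by the long range elastic stress. Groma, Csikor and Zaiser \cite{GCZ} corrected this model by two short range terms. The \emph{back stress} opposes gradients of the density. The \emph{Taylor friction} is a threshold, of the order of the square root of the density, below which nothing moves.

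The mathematical theory of these models concerns straight lines. For the one-dimensional reduction of \cite{GCZ}, Ibrahim \cite{I} proved existence and uniqueness without applied stress, and Ibrahim, Jazar and Monneau \cite{IJM1,IJM2} proved existence under a constant stress. For the two-dimensional Groma--Balogh model with one slip direction, Cannone, El Hajj, Monneau and Ribaud \cite{CEMR} constructed global weak solutions from an entropy estimate. Short time well-posedness is proved in \cite{EH,LMX}, and Li, Miao and Xue \cite{LMX} obtained global smooth solutions after adding an isotropic fractional dissipation.

In a real crystal the lines are curved and several slip systems are active. Three-dimensional density models have been proposed and simulated by many authors, see for instance \cite{Ach,Alb,GIH,HSZG,HZG,XE,X,ZX}. El Hajj, Ibrahim and Monneau \cite{EIM} derive such a model formally, and they point to the short range effects as its missing ingredient. Singularities are a real concern: a model without these effects forms walls of infinite density in the computations of Limkumnerd and Sethna \cite{LS}.

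The rigorous results for curved lines that we know of are of a different kind. They concern one line in one plane \cite{BCLM}, finitely many regularized lines \cite{Hud}, one-dimensional or linearized versions of the field equations \cite{AT,AS}, or the existence of energetic solutions to rate-independent models \cite{Rin,BRT}. There is also a well-posedness theory for gradient viscoplasticity \cite{KNNC}, where the slip rate is not proportional to the dislocation density. We know of no global existence and uniqueness theorem for a nonlinear three-dimensional model of moving dislocation densities with the true elastic interaction. Such a theorem is the aim of this paper.

\medskip
Let $\T^3=\R^3/\Z^3$. We consider $N$ families of dislocations. Family $k$ has a unit slip normal $n_k$ and a Burgers vector $b_k\in\Pi_k:=n_k^\perp$. Several families may share a slip system. We write $\nabla_k$, $\nabla_k^2$, $\Delta_k$ for the gradient, the Hessian and the Laplacian along $\Pi_k$. The unknowns are the plastic slips
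\[
\gamma^k(x,t)=q_k\cdot x+v^k(x,t),\qquad q_k\in\Pi_k\ \mbox{given},\qquad v^k(\cdot,t)\ \ \Z^3\mbox{-periodic}.
\]
The lines of family $k$ are the level curves of $\gamma^k$ in the planes parallel to $\Pi_k$, and their density is $\theta^k=|\nabla_k\gamma^k|$. The slip rate is the density times the normal velocity:
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\gamma^k_t=|\nabla_k\gamma^k|\;V_k\Big(\nabla_k\gamma^k,\ \tau^k+\tr\big(B_k(\nabla_k\gamma^k)\nabla_k^2\gamma^k\big)\Big)&&\mbox{in }\R^3\times(0,T),\\
&\gamma^k(\cdot,0)=\gamma^k_0=q_k\cdot x+v^k_0&&\mbox{in }\R^3.
\end{aligned}
\right.
\end{equation}
Here $V_k$ is the mobility law, and $B_k$ contains the back stress and the line tension. With $S_k=\sym(b_k\otimes n_k)$, the resolved shear stress $\tau^k$ is given by linear elasticity:
\begin{equation}\label{elast}
\tau^k=f^k+S_k:\sigma,\qquad \mathrm{div}\,\sigma=0,\qquad
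\sigma=\mathsf E\Big(\sym\nabla w-\sum_{l=1}^N S_l\big(v^l-{\textstyle\int_{\T^3}}v^l\big)\Big).
\end{equation}
The displacement $w$ is periodic, $f^k$ is the applied load, and $\mathsf E$ is any constant elasticity tensor, symmetric and positive definite on symmetric matrices. The affine parts of the slips do not appear in \eqref{elast}, because an affine strain is compatible and creates no stress.

We assume throughout that, for some $m>0$:
\begin{itemize}
\item[(a1)] $V_k$ is continuous on $(\Pi_k\setminus\{0\})\times\R$, $V_k(p,0)=0$, and $0\le V_k(p,z')-V_k(p,z)\le m(z'-z)$ for $z\le z'$;
\item[(a2)] $B_k(p)$ is a nonnegative symmetric matrix on $\Pi_k$, continuous in $p\ne0$, and $|p|B_k(p)$ is bounded near $p=0$;
\item[(a3)] $f^k$ is continuous and bounded on $\T^3\times[0,\infty)$, $v_0^k\in C(\T^3)$, and $\Lip_{\Pi_k}(\gamma_0^k)<\infty$.
\end{itemize}
Here $\Lip_\Pi(u)=\sup\{|u(x+h)-u(x)|/|h|:\ x\in\R^3,\ 0\ne h\in\Pi\}$, so that $\Lip_{\Pi_k}(\gamma^k)$ is the maximal density of family $k$. With $\nu=p/|p|$, the two short range effects are expressed by the following conditions, in which $D,\alpha,\beta>0$ and $\theta_*\ge1$:
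\begin{itemize}
\item[$({\bf B}_s)$] \emph{Back stress:} $B_k(p)\ge D|p|^{-s}\,\nu\otimes\nu$ for $|p|\ge\theta_*$.
\item[$({\bf T})$] \emph{Taylor friction:} $B_k=0$, and $V_k(p,z)=0$ for $|p|\ge\theta_*$ and $|z|\le\alpha|p|^\beta$.
\end{itemize}

\begin{rem}
The choice $V_k(p,z)=z$, $B_k=D|p|^{-1}I$ gives $\gamma^k_t=\theta^k\tau^k+D\Delta_k\gamma^k$. For straight lines of one sign, this is the back stress of \cite{GCZ}, and $s=1$. More generally, $B_k=|p|^{-1}(D\,\nu\otimes\nu+D'(I-\nu\otimes\nu))$ describes a back stress together with a line tension $D'\ge0$. A quadratic core energy gives $B_k=DI$ and $s=0$. The classical Taylor law $V_k(p,z)=\sgn(z)(|z|-\alpha\sqrt{|p|})^+$, $B_k=0$, satisfies $({\bf T})$. In that case \eqref{main} is a first order system.
\end{rem}

\subsection{Main results}

By a \emph{solution on $[0,T]$} we mean a continuous viscosity solution whose densities are bounded on $[0,T]$ (Definition \ref{defsol}). We set $q_*=\max_k|q_k|$.

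\begin{theorem}{\bf (Global existence and uniqueness)}\label{th1}\\
Assume (a1)-(a2)-(a3), and that each family satisfies either $({\bf B}_s)$ with $s<2$, or $({\bf T})$. Then for every $T>0$ the system \eqref{main}-\eqref{elast} has a unique solution on $[0,T]$. There is a constant $C$, independent of $T$, such that
\begin{equation}\label{bound}
\max_k\Lip_{\Pi_k}\big(\gamma^k(\cdot,t)\big)\le\exp\big(Ce^{Cq_*t}\big)\quad\mbox{for all } t\in[0,T].
\end{equation}
\end{theorem}

The data are neither small nor monotone, and lines may merge, pinch off and annihilate. Thus either of the two corrections of \cite{GCZ} prevents the formation of walls in finite time.

The dilation $\gamma(x)\mapsto\gamma(\lambda x)$ does not change the size of the elastic stress, and it multiplies a back stress of order $s$ by $\lambda^{2-s}$. The exponent $s=2$ is therefore critical. For periodic slips we reach it, with a stronger conclusion.

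\begin{theorem}{\bf (Critical back stress)}\label{th2}\\
Assume (a1)-(a2)-(a3), $q_*=0$, and that every family satisfies $({\bf B}_s)$ with $s\le2$. Assume also that, for some $a\in(0,1)$ and $H\ge0$,
\[
|f^k(x,t)-f^k(y,t)|\le H|x-y|^a\quad\mbox{for all }x,y,t,k.
\]
Then \eqref{main}-\eqref{elast} has a unique solution on every interval $[0,T]$, and
\[
\sup_{t\ge0}\ \max_k\Lip_{\Pi_k}\big(\gamma^k(\cdot,t)\big)\le C .
\]
The constant $C$ depends neither on the mobility laws $V_k$ nor on $\|f^k\|_\infty$.
\end{theorem}

In particular, one bound on the densities holds for all spatially uniform loading histories, however large.

\begin{theorem}{\bf (Blow-up for every supercritical back stress)}\label{th3}\\
Let $s>2$ and $D>0$. Take $N=1$, $b_1=e_1$, $n_1=e_3$, $q_1=0$, and
\[
V_1(p,z)=z,\qquad B_1(p)=D(1+|p|)^{-s}I,\qquad \gamma^1_0(x)=\sin(2\pi x_1).
\]
There are a time-independent H\"older continuous load $f^1$ and a time $T_*<\infty$ such that \eqref{main}-\eqref{elast} has no solution with bounded density on $[0,T_*]$.
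\end{theorem}

\begin{corollary}{\bf (Sharp threshold)}\\
Let $V_k(p,z)=z$, $B_k(p)=D(1+|p|)^{-s}I$ and $q_*=0$. The system has a global solution for all slip systems, all data as in (a3) and all time-independent H\"older loads if and only if $s\le2$.
\end{corollary}

The system has no comparison principle, the stress is a singular integral of the slips, and nothing regularizes a slip across its planes. The entropy estimate of \cite{CEMR} relies on straight lines and a single slip direction, and we use no integral estimate in its place. Our starting point is the classical fact that a slip which is constant on each slip plane creates no stress. We make it quantitative: the modulus of continuity of the stress \emph{in all directions} is controlled by the moduli of the slips \emph{along their own planes} (Lemma \ref{stress}). These are the only moduli that the equations can propagate, and the estimates close on them.

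Several tools are borrowed. The two-point gradient estimate goes back to Kru\v{z}kov and to Ishii and Lions \cite{IL}, see also \cite{AC}. Closing an estimate by a logarithmic inequality is a classical device, used for dislocations in \cite{IJM1}. The uniqueness argument follows Yudovich \cite{Y}. In Theorem \ref{th2} we use the idea of Kiselev, Nazarov and Volberg \cite{KNV} of preserving a rescaled unbounded modulus, which was applied to the dissipative Groma--Balogh model in \cite{LMX}. Our dissipation is degenerate and weakens as the density grows, so a different modulus is needed.

\begin{rem}
In \eqref{main} the short range terms of a family involve only that family. This differs from the two-sign model of \cite{GCZ,I}, in which opposite populations share one back stress. We treat neither that coupling nor the mean field model of \cite{EIM}, which has no short range terms. We also leave open the case $s=2$ with $q_*\neq0$, and the case $s>2$ with smooth loads.
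\end{rem}

\noindent\underline{\bf Problem with boundary conditions.}\\
In Section \ref{sec5} each family may be confined to a convex grain with impenetrable boundary. There the friction depends on the densities of all the families (latent hardening), and statistically stored dislocations are included. We again obtain global existence and uniqueness for large data (Theorem \ref{th4}).

\subsection{Organization of the paper}

Section \ref{sec2} contains the definition of solutions and the estimates on the stress. In Section \ref{sec3} we study one equation with a prescribed stress, and then a system with truncated stress. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Section \ref{sec4}. Section \ref{sec5} deals with grains and latent hardening. Section \ref{sec6} is an appendix with the proof of the scalar comparison principle.

\section{Notations and Preliminaries}\label{sec2}

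A \emph{modulus} is a concave nondecreasing Lipschitz function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A function $v$ \emph{has modulus $\omega$ along} a plane $\Pi$ if $\|v(\cdot+h)-v\|_\infty\le\omega(|h|)$ for all $h\in\Pi$. The letter $C$ denotes constants that may change from line to line.

\subsection{Viscosity solution: definition and properties}

We fix one family and drop the index $k$. For $p\in\Pi\setminus\{0\}$ and a symmetric matrix $X$ on $\Pi$, let
\[
F(z,p,X)=|p|\,V\big(p,z+\tr(B(p)X)\big).
\]
This function is bounded on bounded sets and nondecreasing in $X$. Its upper and lower semicontinuous envelopes $F^*$ and $F_*$ are also defined at $p=0$. By (a1)-(a2), for $p\ne0$ and $\iota>0$,
\begin{gather}
F(z,p,X)-F(z',p,Y)\le m|p|\,\big(z-z'+\tr(B(p)(X-Y))\big)^+,\label{F1}\\
F^*(z,0,X)\le C\iota\ \mbox{ if }X\le\iota I,\qquad F_*(z,0,Y)\ge-C\iota\ \mbox{ if }Y\ge-\iota I.\label{F2}
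\end{gather}
Given $c\in C(\T^3\times[0,T])$, we consider the scalar equation
\begin{equation}\label{scalar}
u_t=F\big(c(x,t),\nabla_\Pi u,\nabla^2_\Pi u\big)\quad\mbox{in }\R^3\times(0,T).
\end{equation}
The unknown always has the form $u=q\cdot x+v$, with $v$ bounded on $\R^3\times[0,T]$ and periodic in $x$.

\begin{definition}{\bf (Viscosity solution)}\\
An upper semicontinuous function $u$ is a sub-solution of \eqref{scalar} if, for every $\phi\in C^2$, we have $\phi_t\le F^*(c,\nabla_\Pi\phi,\nabla_\Pi^2\phi)$ at the local maxima of $u-\phi$ in $\R^3\times(0,T)$. A lower semicontinuous function $u$ is a super-solution if $\phi_t\ge F_*(c,\nabla_\Pi\phi,\nabla_\Pi^2\phi)$ at the local minima. A solution is a continuous function with both properties.
\end{definition}

Solutions are stable under uniform convergence of $u$ and $c$. The next two statements adapt standard arguments to equations that act only along $\Pi$. They are proved in Section \ref{sec6}. In both, $u_1$ is a sub-solution with stress $c_1$ and $u_2$ is a super-solution with stress $c_2$, with the same $q$.

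\begin{lemma}{\bf (Two-point inequality)}\label{two}\\
Suppose that $u_1(x+h,t)-u_2(x,t)-\psi(h)-A(t)$ has a local maximum at $(x,h,t)\in\R^3\times\Pi\times(0,T)$, where $\psi$ is $C^2$ near $h$ and $A$ is $C^1$. Let $p=\nabla\psi(h)$ and $Z=\nabla^2\psi(h)$. For every $\iota>0$ there are symmetric matrices $X,Y$ on $\Pi$ such that
\begin{gather}
X\xi\cdot\xi-Y\zeta\cdot\zeta\le(Z+\iota I)(\xi-\zeta)\cdot(\xi-\zeta)\quad\mbox{for all }\xi,\zeta\in\Pi,\label{mat}\\
A'(t)\le F^*\big(c_1(x+h,t),p,X\big)-F_*\big(c_2(x,t),p,Y\big).\label{twoineq}
\end{gather}
In particular $X\le Y$.
\end{lemma}

\begin{theorem}{\bf (Comparison principle)}\label{comp}
\begin{itemize}
\item[(i)] If $c_1=c_2$ is Lipschitz in $x$, uniformly in $t$, and $u_1\le u_2$ at $t=0$, then $u_1\le u_2$ for $t<T$.
\item[(ii)] If one of $u_1,u_2$ satisfies $\Lip_\Pi(u_i(\cdot,t))\le L$ for all $t$, then for $t<T$
\[
\sup_x(u_1-u_2)(x,t)\le\sup_x(u_1-u_2)(x,0)+mL\int_0^t\|(c_1-c_2)(\cdot,t')\|_\infty\,dt'.
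\]
\end{itemize}
\end{theorem}

The function $q\cdot x$ is a solution for $c=0$. Comparing with it, we see that every solution of \eqref{scalar} satisfies
\begin{equation}\label{sup}
\|v(\cdot,t)\|_\infty\le\|v(\cdot,0)\|_\infty+m|q|\int_0^t\|c(\cdot,t')\|_\infty\,dt'.
\end{equation}

\subsection{Self-consistent stress: definition and properties}

For $\xi\ne0$, the linear map $d\mapsto(\mathsf E\sym(d\otimes\xi))\xi$ is positive definite on $\R^3$. Hence there is a unique $d_l(\xi)\in\R^3$ with $[\mathsf E(\sym(d_l(\xi)\otimes\xi)-S_l)]\xi=0$. Solving \eqref{elast} by Fourier series gives
\[
\tau^k=\tau^k[\gamma]:=f^k+\sum_l\K_{kl}v^l ,
\]
where $\K_{kl}$ annihilates constants and has the symbol
\[
K_{kl}(\xi)=S_k:\mathsf E\big(\sym(d_l(\xi)\otimes\xi)-S_l\big).
\]
This symbol is smooth away from $0$ and homogeneous of degree $0$, so $\K_{kl}$ is bounded on $L^2(\T^3)$. If $\xi$ is parallel to $n_l$ or to $b_l$, then $S_l$ is itself of the form $\sym(d\otimes\xi)$. Therefore
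\begin{equation}\label{soft}
K_{kl}(\xi)=0\quad\mbox{if }\xi\parallel n_l\mbox{ or }\xi\parallel b_l .
\end{equation}
For a modulus $\omega$, let
\[
\Omega[\omega](r)=\int_0^r\frac{\omega(z)}{z}\,dz+r\int_r^\infty\frac{\omega(z)}{z^2}\,dz .
\]

\begin{lemma}{\bf (Slip--stress relation)}\label{stress}\\
Let $v\in L^\infty(\T^3)$ have modulus $\omega$ along $\Pi_l$. Then $\K_{kl}v$ is continuous, and for all $x,y\in\R^3$
\begin{equation}\label{Kmod}
|\K_{kl}v(x)-\K_{kl}v(y)|\le C\,\Omega[\omega](|x-y|).
\end{equation}
If $\|v\|_\infty\le M$ and $\omega(r)=Lr$, then
\begin{equation}\label{Klog}
\|\K_{kl}v\|_\infty\le CM\log(e+L/M).
\end{equation}
The constants depend only on $\mathsf E$ and on the slip systems.
\end{lemma}

\noindent{\bf Proof.} Take $\varphi\in C_0^\infty(\{1/2<|\xi|<2\})$ with $\sum_{j\ge0}\varphi(2^{-j}\xi)=1$ for $|\xi|\ge1$. Let $G$ be the Schwartz function with Fourier transform $\varphi K_{kl}$. Then $\K_{kl}v=\sum_{j\ge0}v_j$ in $L^2(\T^3)$, where
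\[
v_j(x)=\int_{\R^3}G(y)\,v(x-2^{-j}y)\,dy .
\]
By \eqref{soft}, the Fourier transform of $G$ vanishes on the line $\R n_l$. This means that
\[
\int_{\Pi_l}G(h+zn_l)\,dh=0\quad\mbox{for every }z\in\R .
\]
Consequently, for a.e.\ $x$,
\[
v_j(x)=\int_\R\int_{\Pi_l}G(h+zn_l)\Big[v\big(x-2^{-j}zn_l-2^{-j}h\big)-v\big(x-2^{-j}zn_l\big)\Big]dh\,dz .
\]
By concavity, $\omega(2^{-j}|h|)\le(1+|h|)\,\omega(2^{-j})$. Since $\nabla G$ has the same cancellation as $G$, we obtain
\[
\|v_j\|_\infty+2^{-j}\|\nabla v_j\|_\infty\le C\,\omega(2^{-j}).
\]
The series thus converges uniformly. Its increment over a distance $r$ is at most
\[
C\sum_{j\ge0}\min(1,2^jr)\,\omega(2^{-j})\le C\int_0^\infty\min(1,r/z)\,\omega(z)\,\frac{dz}z=C\,\Omega[\omega](r).
\]
In the same way $\|\K_{kl}v\|_\infty\le C\int_0^1\omega(z)\,dz/z$. Applying this with the modulus $\min(Lr,2M)$ gives \eqref{Klog}. \hfill$\Box$

\medskip
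Suppose that the $v^l$ are continuous on $\T^3\times[0,T]$ and uniformly Lipschitz along their planes. Applying \eqref{Klog} to their time increments, we see that $\tau^k[\gamma]$ is continuous in $(x,t)$. The following definition therefore makes sense.

\begin{definition}{\bf (Solution of the system)}\label{defsol}\\
A solution of \eqref{main}-\eqref{elast} on $[0,T]$ is a family $\gamma^k=q_k\cdot x+v^k$ with the following properties: $v^k\in C(\T^3\times[0,T])$, $\gamma^k(\cdot,0)=\gamma_0^k$, $\sup_{t\le T}\Lip_{\Pi_k}(\gamma^k(\cdot,t))<\infty$, and $\gamma^k$ solves \eqref{scalar} with $c=\tau^k[\gamma]$.
\end{definition}

We will use the following elementary fact twice.

\begin{lemma}{\bf (Logarithmic closure)}\label{closure}\\
Let $\Lambda\ge1$ be a bounded measurable function on $[0,T]$, and let $M(t)=M_0+\mu_0\int_0^t\Lambda$, with $M_0\ge e$ and $\mu_0\ge0$. Suppose that
\[
\Lambda\le C_0\big(M\log(M\Lambda)+\sqrt{M\Lambda}\big)\quad\mbox{on }[0,T].
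\]
Then $M(t)+\Lambda(t)\le\exp(Ce^{C\mu_0t})$, where $C$ depends only on $C_0$ and $M_0$.
\end{lemma}

\noindent{\bf Proof.} The ratio $z=\Lambda/M$ satisfies $z\le C_0(2\log M+\log z+\sqrt z)\le2C_0(\log M+\sqrt z)$. Hence $\Lambda\le CM\log M$, and so $(\log\log M)'\le C\mu_0$. \hfill$\Box$

\section{The approximate problem}\label{sec3}

We first treat the scalar equation \eqref{scalar} with a prescribed stress.

\begin{proposition}{\bf (Prescribed stress)}\label{presc}\\
Let $c\in C(\T^3\times[0,T])$ and $v_0\in C(\T^3)$, and let $c_j$, $v_{0,j}$ be their convolutions in $x$ with a sequence of nonnegative mollifiers. Then \eqref{scalar} with stress $c_j$ has a solution $u_j$ with $u_j(\cdot,0)=q\cdot x+v_{0,j}$.

If $\Lip_\Pi(u_j(\cdot,t))\le L$ for all $j$ and $t$, then $u_j$ converges uniformly, and the limit is the unique solution with stress $c$ and initial datum $q\cdot x+v_0$.
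\end{proposition}

\noindent{\bf Proof.} Extend $c_j$ by $c_j(\cdot,T)$ for $T\le t\le T+1$. Since $F$ is bounded on bounded sets, the functions $q\cdot x+v_{0,j}\mp C_jt$ are a sub- and a super-solution when $C_j$ is large. Perron's method (see \cite[Section 4]{CIL}, and \cite[Section 2]{CGG} for equations that are singular at $p=0$) gives a function between them whose upper envelope is a sub-solution and whose lower envelope is a super-solution. By Theorem \ref{comp}(i) the two envelopes coincide on $[0,T]$. This defines $u_j$.

Under the uniform bound, Theorem \ref{comp}(ii) shows that $(u_j)$ is a Cauchy sequence. Its limit is a solution by stability, and it is unique by Theorem \ref{comp}(ii). \hfill$\Box$

\medskip
Mollification increases neither sup norms nor moduli of continuity. The a priori estimates below thus apply to the $u_j$ uniformly in $j$.

\begin{lemma}{\bf (Preservation of a modulus)}\label{pres}\\
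Let $u$ solve \eqref{scalar}. Let $\omega\in C^2([0,r_0])$ satisfy $\omega(0)=0$ and $\omega'\ge\theta_*$. Suppose that the inequality
\begin{equation}\label{modineq}
u(x+h,t)-u(x,t)\le\omega(|h|),\qquad x\in\R^3,\ h\in\Pi,\ |h|\le r_0,\ t\in[0,T],
\end{equation}
holds when $t=0$ and when $|h|=r_0$. Suppose also one of the following:
\begin{itemize}
\item[(1)] $({\bf B}_s)$ holds, and for all $x$, $t$ and all $h\in\Pi$ with $r=|h|\in(0,r_0)$,
\begin{equation}\label{barrier}
|c(x+h,t)-c(x,t)|+4D\,\omega'(r)^{-s}\,\omega''(r)\le0;
\end{equation}
\item[(2)] $({\bf T})$ holds, and $\|c\|_\infty\le\alpha(\omega')^\beta$ on $[0,r_0]$.
\end{itemize}
Then \eqref{modineq} holds everywhere.
\end{lemma}

\noindent{\bf Proof.} If not, then for small $\eta>0$ the function
\[
u(x+h,t)-u(x,t)-\omega(|h|)-\frac{\eta}{T-t},
\]
which is periodic in $x$, has a positive maximum. At the maximum point, $0<t<T$ and $0<r=|h|<r_0$. We apply Lemma \ref{two}. Here $p=\omega'(r)\nu$ with $\nu=h/r$, and $Z\nu\cdot\nu=\omega''(r)$.

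In case (2) both terms on the right of \eqref{twoineq} vanish, which is a contradiction. In case (1), we take $\xi=-\zeta=\nu$ in \eqref{mat} and find $(X-Y)\nu\cdot\nu\le4(\omega''+\iota)$. Since $X-Y\le0$ and $B(p)\ge D|p|^{-s}\nu\otimes\nu$, it follows that
\[
\tr\big(B(p)(X-Y)\big)\le4D|p|^{-s}(\omega''+\iota).
\]
By \eqref{twoineq}, \eqref{F1} and \eqref{barrier}, we get $\eta/T^2\le4mD|p|^{1-s}\iota$. This is false for small $\iota$. \hfill$\Box$

\begin{lemma}{\bf (Subcritical gradient estimate)}\label{grad}\\
Assume $({\bf B}_s)$ with $s<2$, or $({\bf T})$. Let $u=q\cdot x+v$ solve \eqref{scalar} with $|c|\le\Lambda$ and $|v|\le M$, where $\Lambda,M\ge1$. If $\Lip_\Pi(u(\cdot,0))\le L_0$, then
\[
\Lip_\Pi(u(\cdot,t))\le C(M\Lambda)^C\quad\mbox{for }t\in[0,T].
\]
The constant $C$ depends only on $L_0$, $q$ and the constants in $({\bf B}_s)$ or $({\bf T})$.
\end{lemma}

\noindent{\bf Proof.} Let $L\ge2\max(L_0,\theta_*,2|q|)$. We construct $\omega$ with $L/2\le\omega'\le L$ and $\omega(r_0)\ge4M$. Then \eqref{modineq} holds at $t=0$. It also holds for $|h|=r_0$, because $|q|r_0\le\omega(r_0)/2$ and $2M\le\omega(r_0)/2$. Lemma \ref{pres} will then give $\Lip_\Pi(u(\cdot,t))\le L$.

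Under $({\bf B}_s)$, solve $\omega''=-\Lambda(\omega')^s/(2D)$ with $\omega(0)=0$ and $\omega'(0)=L$, and stop at the point $r_0$ where $\omega'=L/2$. Then \eqref{barrier} holds, and
\[
\omega(r_0)=\frac{2D}{\Lambda}\int_{L/2}^Ly^{1-s}dy=\frac{2DL^{2-s}}{\Lambda}\int_{1/2}^1y^{1-s}dy .
\]
This is at least $4M$ when $L\ge C(M\Lambda)^{1/(2-s)}$.

Under $({\bf T})$, take $\omega(r)=Lr$, $r_0=4M/L$ and $L\ge(\Lambda/\alpha)^{1/\beta}$. \hfill$\Box$

\medskip
We now couple the equations. For $R\in(0,\infty]$ let $\chi_R(z)=\max(-R,\min(z,R))$. The \emph{approximate problem} is \eqref{main} with $\tau^k$ replaced by $\chi_R(\tau^k[\gamma])$. For $R=\infty$ it is the original problem. We denote by $\Psi_R(\gamma)$ the family of solutions of the $N$ scalar equations with stresses $\chi_R(\tau^k[\gamma])$ and initial data $\gamma^k_0$, when these solutions exist.

\begin{proposition}{\bf (Fixed point and uniqueness)}\label{fix}
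\begin{itemize}
\item[(i)] The approximate problem has at most one solution on $[0,T]$.
\item[(ii)] Let $\mathcal S$ be a nonempty set of continuous families $\gamma$ on $\R^3\times[0,T]$, closed under uniform convergence, on which $|v^k|\le M$ and $\Lip_{\Pi_k}(\gamma^k(\cdot,t))\le L$. If $\Psi_R$ is defined on $\mathcal S$ and maps $\mathcal S$ to itself, then the approximate problem has a solution in $\mathcal S$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} Write $\|\cdot\|_t$ for the supremum over all components and over $\R^3\times[0,t]$. Let $\mu(d)=d\log(e+2L/d)$ and $\mu(0)=0$. This function is continuous and increasing, and $\int_0^1dd/\mu(d)=\infty$. By Osgood's lemma, a bounded function $d\ge0$ with $d(t)\le C\int_0^t\mu(d)$ vanishes identically.

Suppose that $\gamma$, $\tilde\gamma$ and their images have densities at most $L$. Theorem \ref{comp}(ii) and \eqref{Klog} give
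\begin{equation}\label{osgood}
\|\Psi_R(\gamma)-\Psi_R(\tilde\gamma)\|_t\le CmL\int_0^t\mu\big(\|\gamma-\tilde\gamma\|_{t'}\big)\,dt'.
\end{equation}
This proves (i).

For (ii), start from any element of $\mathcal S$ and let $\gamma_{(j+1)}=\Psi_R(\gamma_{(j)})$. Set
\[
d(t)=\limsup_{j\to\infty}\ \sup_{i\ge0}\|\gamma_{(j+i)}-\gamma_{(j)}\|_t\le2M .
\]
By \eqref{osgood} and Fatou's lemma, $d(t)\le CmL\int_0^t\mu(d)$. Hence $d=0$, and the iterates converge uniformly to an element of $\mathcal S$. It is a fixed point, again by \eqref{osgood}. \hfill$\Box$

\begin{corollary}\label{appr}
Under the assumptions of Theorem \ref{th1}, the approximate problem has a solution on $[0,T]$ for every finite $R\ge1$.
\end{corollary}

\noindent{\bf Proof.} If $|c|\le R$, then \eqref{sup} and Lemma \ref{grad} give bounds $M$ and $L$ that depend only on $R$, $T$ and the data. Let $\mathcal S$ be the set of all continuous families with these bounds. By Proposition \ref{presc}, $\Psi_R$ maps $\mathcal S$ to itself. \hfill$\Box$

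\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{sec4}

In Theorems \ref{th1} and \ref{th2}, uniqueness is Proposition \ref{fix}(i) with $R=\infty$. It remains to prove existence and the bounds.

\subsection{Proof of Theorem \ref{th1}}

Let $\gamma$ be the solution given by Corollary \ref{appr}. Using the untruncated stresses, define
\[
\Lambda(t)=1+\sup_{t'\le t}\max_k\|\tau^k[\gamma](\cdot,t')\|_\infty,\qquad
M(t)=e+\max_k\|v_0^k\|_\infty+mq_*\int_0^t\Lambda .
\]
By \eqref{sup}, $|v^k|\le M(t)$ on $[0,t]$. Lemma \ref{grad}, applied on $[0,t]$, bounds the densities on this interval by $C(M(t)\Lambda(t))^C$. Inserting these two bounds in \eqref{Klog}, we find
\[
\Lambda(t)\le C_0\,M(t)\log\big(M(t)\Lambda(t)\big),
\]
with $C_0$ independent of $R$ and $T$. Lemma \ref{closure} gives $M(t)+\Lambda(t)\le\exp(Ce^{Cq_*t})$, and \eqref{bound} follows. If $R>\exp(Ce^{Cq_*T})$, the truncation is inactive on $[0,T]$, so $\gamma$ solves \eqref{main}-\eqref{elast}. \hfill$\Box$

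\subsection{Proof of Theorem \ref{th2}}

Since $\theta_*\ge1$, we may take $s=2$.

\medskip
\noindent{\bf\underline{I. The condition on the modulus.}}\\
Lemma \ref{grad} is no longer available. We use the increments of the stress instead of its size. Leaving the load aside, \eqref{Kmod} and \eqref{barrier} ask for
\[
C\,\Omega[\omega]\le4D\,(1/\omega')'.
\]
This inequality is invariant under $\omega\mapsto\omega(\lambda\,\cdot)$. If it has one \emph{unbounded} solution, then the dilates of this solution dominate any initial datum.

\medskip
\noindent{\bf\underline{II. An unbounded modulus.}}\\
For $r\ge1$ write $y=1+\log r$. Define $\ell\in C^1([0,\infty))$ and the modulus $\omega_1$ by
\[
\ell(0)=1,\qquad
\ell'(r)=\begin{cases}r^a&\mbox{if }r\le1,\\ y(1+\log y)&\mbox{if }r\ge1,\end{cases}
\qquad\omega_1(r)=\int_0^r\frac{dz}{\ell(z)} .
\]
We claim that
\begin{equation}\label{claim}
\lim_{r\to\infty}\omega_1(r)=\infty\qquad\mbox{and}\qquad\Omega[\omega_1]\le C_a\,\ell'\ \mbox{ on }(0,\infty).
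\end{equation}
We have $\omega_1(r)\le r$ for all $r$. For $r\ge1$,
\[
\max(r,\,ry/2)\le1+r\log r\le\ell(r)\le2r\ell'(r).
\]
Integrating, we obtain
\[
\tfrac12\log(1+\log y)\le\omega_1(r)\le1+2\log y\quad\mbox{for }r\ge1,
\]
which proves the first part of \eqref{claim}. Still for $r\ge1$, an integration by parts and the bound $\omega_1'(z)\le1/z$ give $r\int_r^\infty\omega_1(z)z^{-2}dz\le\omega_1(r)+1$. Therefore
\[
\Omega[\omega_1](r)\le\big(1+\omega_1(r)\log r\big)+\big(\omega_1(r)+1\big)=2+y\,\omega_1(r)\le4\ell'(r).
\]
For $r\le1$ we get $\Omega[\omega_1](r)\le r(3+\log(1/r))\le C_ar^a$, since $a<1$. This proves \eqref{claim}.

\medskip
\noindent{\bf\underline{III. An invariant set.}}\\
Let $M>0$ and $L_0$ be bounds for all the $\|\gamma_0^k\|_\infty$ and $\Lip_{\Pi_k}(\gamma_0^k)$ respectively. Let $\omega(r)=\delta\,\omega_1(\lambda r)$, with $\delta$ and $\lambda$ to be chosen. Let $\mathcal S$ be the set of continuous periodic families on $[0,T]$ such that $|\gamma^k|\le M$ and each $\gamma^k(\cdot,t)$ has modulus $\omega$ along $\Pi_k$.

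We have $\Omega[\omega](r)=\delta\,\Omega[\omega_1](\lambda r)$. By \eqref{Kmod} and \eqref{claim}, there is $C_1>0$, independent of $\delta$ and $\lambda$, such that for $\gamma\in\mathcal S$ and $r=|h|$
\[
|\tau^k[\gamma](x+h,t)-\tau^k[\gamma](x,t)|\le Hr^a+C_1\delta\,\ell'(\lambda r).
\]
On the other hand,
\[
4D\,\frac{\omega''(r)}{\omega'(r)^2}=-\frac{4D}{\delta}\,\ell'(\lambda r).
\]
First choose $\delta$ with $C_1\delta=2D/\delta$. Next choose $r_1$ with $\delta\,\omega_1(r_1)=2M$, which is possible by \eqref{claim}. Finally choose $\lambda$ so large that
\[
\frac{\delta\lambda}{\ell(r_1)}\ge\max(L_0,\theta_*)\qquad\mbox{and}\qquad H\lambda^{-a}(1+r_1)\le\frac{2D}\delta ,
\]
and set $r_0=r_1/\lambda$.

Since $z^a\le(1+r_1)\ell'(z)$ for $z\le r_1$, condition \eqref{barrier} holds on $(0,r_0)$ for $c=\tau^k[\gamma]$ and for its mollifications. By \eqref{sup}, the solutions $u_j$ of Proposition \ref{presc} satisfy $|u_j|\le M$. Moreover $\omega'\ge\max(L_0,\theta_*)$ on $[0,r_0]$, and $\omega(r_0)=2M$. Lemma \ref{pres} therefore gives \eqref{modineq} for $u_j$. For $|h|\ge r_0$ the same inequality holds because $\omega(|h|)\ge2M$.

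By Proposition \ref{presc}, $\Psi_\infty$ maps $\mathcal S$ to itself. Proposition \ref{fix}(ii) yields a solution in $\mathcal S$. Its densities are at most $\omega'(0)=\delta\lambda$, and this number does not depend on $T$, $V_k$ or $\|f^k\|_\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}

Set
\[
a=\min\Big(\frac{s-2}2,\frac1{s-1}\Big),\qquad\kappa=\frac{1+a}{s-1},
\]
so that $0<a\le\kappa<1$. We take
\[
f^1=f(x_1)=A\,\sgn(\sin2\pi x_1)\,|\sin2\pi x_1|^a,\qquad A=1+4\pi^2D+D\kappa(1-\kappa)^{1-s}.
\]
Let $\lambda(t)$ solve $\lambda'=-\lambda^\kappa$ with $\lambda(0)=1/4$. It reaches $0$ at the time $T_*=4^{\kappa-1}/(1-\kappa)$.

Suppose that $u$ is a solution on $[0,T_*]$. By uniqueness it is invariant under translations in $x_2$ and $x_3$, and we write $x$ for $x_1$. Then $\K_{11}u=0$ by \eqref{soft}, so $u$ is a viscosity solution of
\begin{equation}\label{1d}
u_t=|u_x|\,\big(f(x)+D(1+|u_x|)^{-s}u_{xx}\big).
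\end{equation}
The function $-u(-x,t)$ solves the same problem. Thus $u$ is odd by Theorem \ref{comp}(ii), and $u(0,t)=u(1/2,t)=0$.

We use the following observation. Let $w$ be a bounded classical sub-solution of \eqref{1d} on $J\times(0,T_*)$, where $J$ is a bounded interval. If $w$ is continuous up to the parabolic boundary and $w\le u$ there, then $w\le u$. Indeed, an interior minimum of $u-w+\eta/(T_*-t)$, with $\eta>0$, would contradict the super-solution inequality for $u$.

Since $A\ge4\pi^2D$, the function $\sin2\pi x$ is a sub-solution on $(0,1/2)$. Hence $u(1/4,t)\ge1$ for all $t$. On $[0,1/4]\times[0,T_*)$ we now define
\[
w(x,t)=\begin{cases}(1-\kappa)\lambda(t)^{-\kappa}x&\mbox{if }x\le\lambda(t),\\[1mm]
\bar w(x,t):=x^{1-\kappa}-\kappa\lambda(t)^{1-\kappa}&\mbox{if }x\ge\lambda(t).\end{cases}
\]
On $[0,1/4]$ we have $\sin2\pi x\ge4x$, and so $f(x)\ge Ax^a$. For $x<\lambda$ we have $w_{xx}=0$ and
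\[
w_t=\kappa(1-\kappa)\frac x\lambda\le(1-\kappa)\Big(\frac x\lambda\Big)^a\le(1-\kappa)\lambda^{-\kappa}x^a\le w_xf .
\]
For $x\ge\lambda$, the identity $\kappa(s-1)-1=a$ gives
\[
D(1+\bar w_x)^{-s}|\bar w_{xx}|\le D\,\bar w_x^{-s}|\bar w_{xx}|=D\kappa(1-\kappa)^{1-s}x^a ,
\]
and therefore
\[
\bar w_x\big(f+D(1+\bar w_x)^{-s}\bar w_{xx}\big)\ge(1-\kappa)x^{a-\kappa}\ge\kappa(1-\kappa)=\bar w_t .
\]
Both pieces of $w$ are thus classical sub-solutions. The linear piece is the tangent at $x=\lambda$ to the concave function $\bar w$, so $w\ge\bar w$ everywhere. If the minimum in the observation lies on the curve $x=\lambda(t)$, we may therefore use $\bar w$ as the test function. Hence the observation applies to $w$.

On the parabolic boundary we have $w(0,t)=0$, $w(1/4,t)\le1$ and $w(x,0)\le4x\le\sin2\pi x$. It follows that $u\ge w$. As $u(0,t)=0$, we conclude that
\[
\Lip_{\Pi_1}(u(\cdot,t))\ge(1-\kappa)\lambda(t)^{-\kappa}\longrightarrow\infty\quad\mbox{as }t\to T_* .
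\]
This contradicts the boundedness of the density on $[0,T_*]$. \hfill$\Box$

\section{Problem with boundary conditions}\label{sec5}

\subsection{Brief physical motivation}

The channel studied in \cite{GCZ,I,IJM2} models dislocations that pile up against a wall. Its three-dimensional counterpart is a grain. For each $k$, let $G_k$ be either the whole torus, or a bounded convex open set whose closure embeds in $\T^3$. We impose $v^k=0$ outside $G_k$, so that no dislocation crosses $\partial G_k$. The sets $G_k$ may coincide, overlap or be disjoint. This covers polycrystals with convex grains and uniform elastic moduli.

We use the velocity law of \cite{GCZ} with both short range terms, in the three-dimensional form found in \cite{HSZG,GIH} (with an isotropic back stress coefficient). If $\rho^k$ is the \emph{total} density of family $k$, the back stress is $D\Delta_k\gamma^k/\rho^k$. The friction depends on the densities of all the families:
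\[
g^k=\Big(\sum_l\alpha_{kl}\,\rho^l\Big)^{1/2},\qquad\alpha_{kl}\ge0,\quad\alpha_{kk}>0 .
\]
Let $\Phi(z;y)=\sgn(z)(|z|-y)^+$. The relation $\gamma^k_t=\rho^k\,\Phi(\tau^k+D\Delta_k\gamma^k/\rho^k;\,g^k)$ then becomes
\begin{equation}\label{grain}
\left\{
\begin{aligned}
&\gamma^k_t=\Phi\big(\rho^k\tau^k+D\Delta_k\gamma^k;\ \rho^kg^k\big)&&\mbox{in }G_k\times(0,T),\\
&v^k=0\ \mbox{ outside }G_k,\qquad v^k(\cdot,0)=v_0^k,
\end{aligned}
\right.
\end{equation}
with $\tau^k$ given by \eqref{elast}. We close the system by a local law for the statistically stored part of the density:
\begin{equation}\label{stored}
\rho^k=|\nabla_k\gamma^k|+\varrho_k(x,\Gamma),\qquad\Gamma^l(x,t)=\int_0^t|\gamma^l_t(x,t')|\,dt' .
\end{equation}
The functions $\varrho_k:\T^3\times[0,\infty)^N\to[0,\infty)$ are bounded, measurable in $x$, and uniformly Lipschitz in $\Gamma$. For instance, the Kocks--Mecking law $\varrho_t=(k_1\sqrt\varrho-k_2\varrho)|\gamma^k_t|$ of \cite{KM} has this form, with
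\[
\sqrt{\varrho_k}=k_1/k_2+\big(\sqrt{\varrho_k(x,0)}-k_1/k_2\big)e^{-k_2\Gamma^k/2}.
\]
The equations are now coupled through the gradients of the slips, and Lemma \ref{pres} does not apply. We replace it by energy and heat kernel estimates. Lemma \ref{stress} plays the same role as before.

\subsection{Statement of the main result in grains}

Let
\[
H_k=\{v\in L^2(\T^3):\ v=0\mbox{ a.e.\ outside }G_k\},\qquad W_k=\{v\in H_k:\ \nabla_kv\in L^2(\T^3)\}.
\]
Let $A_k$ be the self-adjoint operator on $H_k$ associated with the form $\int|\nabla_kv|^2$ on $W_k$. It is $-\Delta_k$, with Dirichlet conditions on the planar sections of $G_k$.

\begin{theorem}{\bf (Global existence and uniqueness with latent hardening)}\label{th4}\\
Let $D>0$ and $f^k\in L^\infty(\T^3\times(0,\infty))$. Let $v_0^k\in W_k$ satisfy $v_0^k,\nabla_kv_0^k\in L^\infty(\T^3)$. For every $T>0$ there is a unique family with
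\[
v^k\in H^1(0,T;H_k)\cap L^2(0,T;\Dom A_k),\qquad v^k,\ \nabla_kv^k\in L^\infty(\T^3\times(0,T)),
\]
that solves \eqref{grain}, \eqref{stored}, \eqref{elast} almost everywhere. With $\rho_*=\max_k(|q_k|+\sup\varrho_k)$, it satisfies
\[
\max_k\|\rho^k(\cdot,t)\|_\infty\le\exp\big(Ce^{C\rho_*t}\big),
\]
where $C$ does not depend on $T$.
\end{theorem}

The matrix $(\alpha_{kl})$ need not be symmetric or positive semidefinite, so latent hardening may dominate self-hardening. The initial slips may be discontinuous across the slip planes.

\subsection{Preliminary results}

We drop the index $k$ and set $P_t=e^{-tDA}$.

\begin{lemma}{\bf (Heat flow along the slip planes)}\label{heat}\\
We have $\|\nabla_\Pi P_t\phi\|_\infty\le C(Dt)^{-1/2}\|\phi\|_\infty$ for $\phi\in H$, and $\|\nabla_\Pi P_t\phi\|_\infty\le\|\nabla_\Pi\phi\|_\infty$ for $\phi\in W$.
\end{lemma}

\noindent{\bf Proof.} If $G=\T^3$, then $P_t$ is the convolution along $\Pi$ with a Gaussian, and both bounds are clear. Otherwise $P_t$ acts on each section $U$ of $G$ as the Dirichlet heat semigroup. Let $y\in U$ and $d=\dist(y,\partial U)$. Since $U$ is convex, it lies in a half-plane whose boundary is at distance $d$ from $y$. We compare $P_t\phi$ with the heat flow of a constant in this half-plane, and with a multiple of the distance to its boundary. This gives, respectively,
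\[
|P_t\phi(y)|\le\|\phi\|_\infty\min\big(1,\,d/\sqrt{Dt}\big),\qquad|P_t\phi(y)|\le\|\nabla_\Pi\phi\|_\infty\,d .
\]
The first bound of the lemma follows from the first inequality and the interior gradient estimate on $B_r(y)\times(t-r^2/D,t]$, with $r=\frac12\min(d,\sqrt{Dt})$.

By the second inequality, $|P_t\phi(\cdot+h)-P_t\phi|\le\|\nabla_\Pi\phi\|_\infty|h|$ on the parabolic boundary of $(U\cap(U-h))\times(0,\infty)$. The maximum principle gives the same bound inside. \hfill$\Box$

\begin{lemma}{\bf (Prescribed force and friction)}\label{frozen}\\
Let $v_0\in W$ and $z,y\in L^2(0,T;H)$, with $y\ge0$. There is a unique $v\in H^1(0,T;H)\cap L^2(0,T;\Dom A)$ such that $v_t=\Phi(z-DAv;\,y)$ and $v(0)=v_0$. It satisfies
\begin{equation}\label{source}
|v_t+DAv|\le|z|+y\quad\mbox{a.e.}
\end{equation}
If $\tilde v$ corresponds to $(\tilde z,\tilde y)$ and to the same $v_0$, then
\begin{equation}\label{energy}
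\int_0^t\|v_t-\tilde v_t\|_2^2+D\|\nabla_\Pi(v-\tilde v)(t)\|_2^2\le\int_0^t\big\|\,|z-\tilde z|+|y-\tilde y|\,\big\|_2^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $w=v_t$. The equation is equivalent to
\begin{equation}\label{incl}
w+y\zeta+DAv=z,\qquad|\zeta|\le1,\quad\zeta w=|w|,
\end{equation}
which gives \eqref{source}. In $\mathcal H=L^2(0,T;H)$ this reads $w+\partial\mathcal J(w)+\mathcal Aw\ni z$, where
\[
\mathcal J(w)=\iint y|w|,\qquad\mathcal Aw=DA\Big(v_0+\int_0^tw\Big).
\]
Functions in the stated class belong to $C([0,T];W)$ and satisfy $\frac{d}{dt}\|\nabla_\Pi v\|_2^2=2(Av,v_t)$. Hence $\mathcal A$ is monotone. It is maximal, because $v_t+DAv=z$ with $v(0)=v_0\in W$ is solvable in this class for every $z\in\mathcal H$ \cite[Th\'eor\`eme 3.6]{Br}. The operator $\partial\mathcal J$ is maximal monotone and defined on all of $\mathcal H$. The sum $\partial\mathcal J+\mathcal A$ is therefore maximal monotone \cite[Corollaire 2.7]{Br}, and \eqref{incl} has a unique solution.

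To prove \eqref{energy}, subtract the two equations and multiply by $w-\tilde w$. Then use the inequality $(y\zeta-\tilde y\tilde\zeta)(w-\tilde w)\ge-|y-\tilde y|\,|w-\tilde w|$ and Young's inequality. \hfill$\Box$

\subsection{Proof of Theorem \ref{th4}}

\noindent{\bf\underline{I. The truncated system.}}\\
Let $\mathcal X$ be the set of families $v^k\in H^1(0,T;H_k)\cap C([0,T];W_k)$ with the given initial data. For $R\ge1$ and $v\in\mathcal X$, let $\rho^k_R=\min(\rho^k,R)$, and define on $G_k$
\[
z^k=\rho_R^k\,\chi_R(\tau^k),\qquad y^k=\rho^k_R\Big(\sum_l\alpha_{kl}\rho_R^l\Big)^{1/2}.
\]
These are bounded Lipschitz functions of $(\rho,\tau)$. For $y^k$ this uses $\alpha_{kk}>0$. Let $\Psi(v)\in\mathcal X$ be the family given by Lemma \ref{frozen} with these coefficients. For $v,\tilde v\in\mathcal X$, let $E_t(v,\tilde v)$ be the sum over $k$ of the left side of \eqref{energy}.

At time $t$, both $\|v-\tilde v\|_2^2$ and $\|\Gamma-\tilde\Gamma\|_2^2$ are at most $T\,E_t(v,\tilde v)$. Since the $\K_{kl}$ are bounded on $L^2$, it follows that $\|\rho-\tilde\rho\|_2^2+\|\tau-\tilde\tau\|_2^2\le C_T\,E_t(v,\tilde v)$. Then \eqref{energy} gives
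\[
E_t\big(\Psi(v),\Psi(\tilde v)\big)\le C_{R,T}\int_0^tE_{t'}(v,\tilde v)\,dt' .
\]
Thus $\Psi$ is a contraction for the complete metric $\sup_t(e^{-2C_{R,T}t}E_t)^{1/2}$. Let $v$ be its unique fixed point.

\medskip
\noindent{\bf\underline{II. Estimates independent of $R$.}}\\
Let $Q^k=v^k_t+DA_kv^k$. It is bounded, by \eqref{source}. For $0\le t_0\le t$ we have
\begin{equation}\label{duhamel}
v^k(t)=P_{t-t_0}v^k(t_0)+\int_{t_0}^tP_{t-t'}Q^k(t')\,dt' .
\end{equation}
Taking $t_0=0$ and using Lemma \ref{heat}, we see that $v^k$ and $\nabla_kv^k$ are bounded on $[0,T]$. By \eqref{Klog}, the following nondecreasing functions are finite:
\begin{align*}
\Theta(t)&=\sup_{t'\le t}\max_k\|\nabla_kv^k(t')\|_\infty,\\
\Lambda(t)&=1+\max_k\|f^k\|_\infty+\sup_{t'\le t}\max_k\Big(\big\|{\textstyle\sum_l}\K_{kl}v^l(t')\big\|_\infty+\|g^k(t')\|_\infty\Big),\\
M(t)&=e+\max_k\|v_0^k\|_\infty+\rho_*\int_0^t\Lambda .
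\end{align*}
From \eqref{source} we get
\begin{equation}\label{Q}
|Q^k|\le\Lambda(t)\,\big(\rho_*+|\nabla_kv^k|\big).
\end{equation}

We first bound the slips. Multiply the identity $v^k_t+DA_kv^k=Q^k$ by $\phi=(v^k-M(t))^+\in W_k$. Since $M'=\rho_*\Lambda$, inequality \eqref{Q} gives
\[
\frac12\frac d{dt}\|\phi\|_2^2+D\|\nabla_k\phi\|_2^2\le\Lambda\int|\nabla_k\phi|\,\phi\le D\|\nabla_k\phi\|_2^2+\frac{\Lambda^2}{4D}\|\phi\|_2^2 .
\]
As $\phi(0)=0$, we obtain $\phi=0$. The same argument applies to $-v^k$, so $|v^k(t)|\le M(t)$.

We next bound the densities. Fix $t$ and $\delta>0$. At each time $t'\le t$, we use \eqref{duhamel} with $t_0=\max(0,t'-\delta)$. Lemma \ref{heat} and \eqref{Q} yield
\[
\Theta(t)\le\Theta(0)+C_2\,\delta^{-1/2}M(t)+C_2\,\delta^{1/2}\Lambda(t)\big(\rho_*+\Theta(t)\big),
\]
where $C_2$ depends only on $D$. Choosing $\delta$ with $C_2\delta^{1/2}\Lambda(t)=1/2$, we find $\Theta\le CM\Lambda$.

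Finally, \eqref{Klog} and the definition of $g^k$ give
\[
\Lambda\le C\big(M\log(e+\Theta)+\sqrt{\rho_*+\Theta}\,\big)\le C_0\big(M\log(M\Lambda)+\sqrt{M\Lambda}\,\big),
\]
with $C_0$ independent of $R$ and $T$. By Lemma \ref{closure}, the functions $M$, $\Lambda$ and $\rho_*+\Theta$ are at most $\exp(Ce^{C\rho_*t})$.

\medskip
\noindent{\bf\underline{Existence.}} For $R$ large, these estimates give $\rho^k\le R$ and $|\tau^k|\le R$ on $[0,T]$. The fixed point then solves \eqref{grain} and satisfies the stated bound.

\medskip
\noindent{\bf\underline{Uniqueness.}} Two solutions in the stated class belong to $\mathcal X$. Their densities are bounded, and so are their stresses by \eqref{Klog}. For $R$ large, both are fixed points of $\Psi$, so they coincide. \hfill$\Box$

\section{Appendix: Proofs of Lemma \ref{two} and Theorem \ref{comp}}\label{sec6}

\noindent{\bf Step 1: Restriction to a slip plane.}\\
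Let $u$ be a sub-solution, let $x_0\in\R^3$, and let $n$ be the normal to $\Pi$. We claim that $(y,t)\mapsto u(x_0+y,t)$ is a sub-solution of the corresponding equation on $\Pi\times(0,T)$.

Suppose that $u(x_0+y,t)-\phi(y,t)$ has a strict local maximum at $(\bar y,\bar t)$. Maximize
\[
u(x_0+y+zn,t)-\phi(y,t)-z^2/\eps
\]
over a small compact neighborhood of $(\bar y,0,\bar t)$. Since $u$ is bounded and upper semicontinuous, the maximum points tend to $(\bar y,0,\bar t)$ as $\eps\to0$. The term $z^2/\eps$ is constant in $t$ and along $\Pi$, so it does not enter the viscosity inequality. The claim follows from the upper semicontinuity of $F^*$. The same argument applies to super-solutions.

\medskip
\noindent{\bf Step 2: Proof of Lemma \ref{two}.}\\
The function $u_1(x+y,t')-u_2(x+y',t')-\psi(y-y')-A(t')$ has a local maximum in $\Pi\times\Pi\times(0,T)$ at $(y,y',t')=(h,0,t)$. We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL}. Its hypothesis on the time derivatives holds by Step 1, because $F$ is bounded on bounded sets.

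For each $\eps>0$, this theorem gives an element $(a_1,p,X)$ of the closed superjet of the restriction of $u_1$ and an element $(a_2,p,Y)$ of the closed subjet of the restriction of $u_2$, such that $a_1-a_2=A'(t)$ and
\[
X\xi\cdot\xi-Y\zeta\cdot\zeta\le(Z+2\eps Z^2)(\xi-\zeta)\cdot(\xi-\zeta).
\]
For small $\eps$ this implies \eqref{mat}. Subtracting the two viscosity inequalities gives \eqref{twoineq}. \hfill$\Box$

\medskip
\noindent{\bf Step 3: Proof of Theorem \ref{comp}.}\\
In case (i) let $A_0=0$. In case (ii) let $A_0(t)$ be the right side of the claimed inequality. Set $A(t)=A_0(t)+\eta/(T-t)$. If the conclusion fails, then $\sup(u_1-u_2-A)>0$ for some $\eta>0$. The function
\[
u_1(x+h,t)-u_2(x,t)-\frac{|h|^4}{4\eps}-A(t),\qquad h\in\Pi,
\]
is upper semicontinuous and periodic in $x$. It attains a maximum $M_\eps>0$ at some point $(x,h,t)$ depending on $\eps$.

The numbers $M_\eps$ are monotone in $\eps$, and $|h|^4/(8\eps)\le M_{2\eps}-M_\eps$. Hence $|h|^4/\eps\to0$ as $\eps\to0$. If $t=0$ along a sequence $\eps\to0$, upper semicontinuity gives $\lim M_\eps\le-\eta/T$, which is impossible. Thus $t>0$ for small $\eps$, and Lemma \ref{two} applies with $p=|h|^2h/\eps$.

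If $h=0$, then $p=0$ and $Z=0$. By \eqref{mat}, $X\le\iota I$ and $Y\ge-\iota I$. Then \eqref{twoineq} and \eqref{F2} give $\eta/T^2\le2C\iota$ for every $\iota>0$, which is false. So $h\ne0$. Since $X\le Y$, \eqref{twoineq} and \eqref{F1} give
\[
A_0'(t)+\frac\eta{T^2}\le m|p|\,|c_1(x+h,t)-c_2(x,t)| .
\]
In case (i), the right side is at most $C|h|^4/\eps$, which tends to $0$. In case (ii), $p$ is the gradient of a smooth function touching an $L$-Lipschitz function on a slip plane, so $|p|\le L$. By the uniform continuity of $c_1$, the right side is then at most $A_0'(t)+o(1)$. In both cases we reach a contradiction as $\eps\to0$. \hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{Ach} A. Acharya, \emph{A model of crystal plasticity based on the theory of continuously distributed dislocations}, J. Mech. Phys. Solids 49 (2001), 761--784.

\bibitem{AS} A. Acharya, M. Slemrod, \emph{Existence, uniqueness, and long-time behavior of linearized field dislocation dynamics}, arXiv:2208.09681.

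\bibitem{AT} A. Acharya, L. Tartar, \emph{On an equation from the theory of field dislocation mechanics}, Boll. Unione Mat. Ital. (9) 4 (2011), 409--444.

\bibitem{Alb} H.-D. Alber, \emph{The continuous theory of dislocations for a material containing dislocations to one Burgers vector only}, arXiv:1309.0973.

\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. 58 (2009), 351--380.

\bibitem{BCLM} G. Barles, P. Cardaliaguet, O. Ley, R. Monneau, \emph{Global existence results and uniqueness for dislocation equations}, SIAM J. Math. Anal. 40 (2008), 44--69.

\bibitem{BRT} P. Bonicatto, F. Rindler, H. Turnbull, \emph{Homogenisation of elasto-plastic evolutions driven by the flow of dislocations}, arXiv:2410.02906.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

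\bibitem{CEMR} M. Cannone, A. El Hajj, R. Monneau, F. Ribaud, \emph{Global existence for a system of non-linear and non-local transport equations describing the dynamics of dislocation densities}, Arch. Ration. Mech. Anal. 196 (2010), 71--96.

\bibitem{CGG} Y.-G. Chen, Y. Giga, S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{EH} A. El Hajj, \emph{Short time existence and uniqueness in H\"older spaces for the 2D dynamics of dislocation densities}, arXiv:0903.1559.

\bibitem{EIM} A. El Hajj, H. Ibrahim, R. Monneau, \emph{Derivation and study of dynamical models of dislocation densities}, arXiv:0901.2330.

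\bibitem{GB} I. Groma, P. Balogh, \emph{Investigation of dislocation pattern formation in a two-dimensional self-consistent field approximation}, Acta Mater. 47 (1999), 3647--3654.

\bibitem{GCZ} I. Groma, F. F. Csikor, M. Zaiser, \emph{Spatial correlations and higher-order gradient terms in a continuum description of dislocation dynamics}, Acta Mater. 51 (2003), 1271--1281.

\bibitem{GIH} I. Groma, P. D. Isp\'anovity, T. Hochrainer, \emph{On the dynamics of curved dislocation ensembles}, arXiv:2012.12560.

\bibitem{HSZG} T. Hochrainer, S. Sandfeld, M. Zaiser, P. Gumbsch, \emph{Continuum dislocation dynamics: towards a physical theory of crystal plasticity}, J. Mech. Phys. Solids 63 (2014), 167--178.

\bibitem{HZG} T. Hochrainer, M. Zaiser, P. Gumbsch, \emph{A three-dimensional continuum theory of dislocation systems: kinematics and mean-field formulation}, Philos. Mag. 87 (2007), 1261--1282.

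\bibitem{Hud} T. Hudson, \emph{An existence result for Discrete Dislocation Dynamics in three dimensions}, arXiv:1806.00304.

\bibitem{I} H. Ibrahim, \emph{Existence and uniqueness for a nonlinear parabolic/Hamilton-Jacobi coupled system describing the dynamics of dislocation densities}, arXiv:math/0703783.

\bibitem{IJM1} H. Ibrahim, M. Jazar, R. Monneau, \emph{Dynamics of dislocation densities in a bounded channel. Part I: smooth solutions to a singular coupled parabolic system}, arXiv:0903.0964.

\bibitem{IJM2} H. Ibrahim, M. Jazar, R. Monneau, \emph{Dynamics of dislocation densities in a bounded channel. Part II: existence of weak solutions to a singular Hamilton-Jacobi/parabolic strongly coupled system}, arXiv:0903.1435.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

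\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

\bibitem{KM} U. F. Kocks, H. Mecking, \emph{Physics and phenomenology of strain hardening: the FCC case}, Prog. Mater. Sci. 48 (2003), 171--273.

\bibitem{KNNC} N. Kraynyukova, P. Neff, S. Nesenenko, K. Che{\l}mi\'nski, \emph{Well-posedness for dislocation based gradient visco-plasticity with isotropic hardening}, arXiv:1411.1295.

\bibitem{LMX} D. Li, C. Miao, L. Xue, \emph{On the well-posedness of a 2D nonlinear and nonlocal system arising from the dislocation dynamics}, arXiv:1210.4072.

\bibitem{LS} S. Limkumnerd, J. P. Sethna, \emph{Mesoscale theory of grains and cells: crystal plasticity and coarsening}, Phys. Rev. Lett. 96 (2006), 095503.

\bibitem{Rin} F. Rindler, \emph{Energetic solutions to rate-independent large-strain elasto-plastic evolutions driven by discrete dislocation flow}, J. Eur. Math. Soc. 27 (2025), 2795--2864.

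\bibitem{XE} S. Xia, A. El-Azab, \emph{Computational modelling of mesoscale dislocation patterning and plastic deformation of single crystals}, Modelling Simul. Mater. Sci. Eng. 23 (2015), 055009.

\bibitem{X} Y. Xiang, \emph{Continuum approximation of the Peach--Koehler force on dislocations in a slip plane}, J. Mech. Phys. Solids 57 (2009), 728--743.

\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\bibitem{ZX} Y. Zhu, Y. Xiang, \emph{A continuum model for dislocation dynamics in three dimensions using the dislocation density potential functions and its application in understanding the micro-pillar size effect}, arXiv:1504.02216.

\end{thebibliography}

\end{document}
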